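\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

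\begin{document}

\title[Mixed multiplicities via a generic curve]{Mixed multiplicities of graded families\\ via a generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H15.}

\begin{abstract}
We give a short proof of the theorems of Cid-Ruiz and Monta\~no on the existence of mixed multiplicities of graded families of ideals and on their ``Volume = Multiplicity formula''.
One argument treats both $\mm$-primary and arbitrary families, in every characteristic.
In place of Newton--Okounkov bodies, it uses the normalization of a single curve and a subadditivity argument.
\end{abstract}
\maketitle

\section{Introduction}

Mixed multiplicities describe how the colength of a product of powers of ideals depends on the exponents.
They go back to Bhattacharya \cite{Bh}, and accounts of the theory can be found in \cite[Chapter 17]{HS} and \cite{TV}.

\medskip

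Let $(R,\mm)$ be a Noetherian local ring of dimension $d\ge 1$.
Ideals $\II=\{I_n\}_{n\in\NN}$ form a \emph{graded family} if $I_0=R$ and $I_mI_n\subseteq I_{m+n}$ for all $m,n$.
The family is \emph{$\mm$-primary} if $I_1,I_2,\ldots$ are $\mm$-primary.
Building on Cutkosky's theorems for one family \cite{C14,C15}, Cutkosky, Sarkar and Srinivasan \cite{CSS} constructed mixed multiplicities of $\mm$-primary filtrations.
Cid-Ruiz and Monta\~no \cite{CRM} then treated all $\mm$-primary graded families, as well as arbitrary families with linear growth.

\medskip

The proof in \cite{CRM} needs a regular local ring that birationally dominates $R$, a valuation whose ideals compare linearly with the powers of $\mm$, the counting and approximation theorems for semigroups of \cite{KK,LM}, and a further approximation by Noetherian families.
Parts of the theory have since been simplified.
Das and Meng \cite{DM} give an analytic treatment of one $\mm$-primary family, which retains the valuation and the approximation theorem of \cite{KK}.
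Cutkosky \cite{C26} uses intersection products on blowups to obtain mixed multiplicities of $\mm$-primary families in any Noetherian local ring.
His limits involve Hilbert--Samuel multiplicities instead of lengths, and the passage to lengths still rests on Newton--Okounkov bodies.

\medskip

Our aim is to prove both main theorems of \cite{CRM} without any of these tools.
Besides Hilbert polynomials and basic facts on flatness and dimension, we use only Nagata's theorem on the finiteness of normalization, for one ring of dimension one.
To state the theorems, for graded families $\JJ(1),\ldots,\JJ(r)$, a vector $\bn\in\NN^r$ and $p\in\NN$, we write
$$
\bJ_{\bn}:=J(1)_{n_1}\cdots J(r)_{n_r}
\quad\text{and}\quad
\bJ(p)^{\bn}:=J(1)_p^{n_1}\cdots J(r)_p^{n_r}.
$$
The ideals $\bI_\bm$ and $\bI(p)^\bm$ are formed in the same way from $\II(1),\ldots,\II(s)$ and $\bm\in\NN^s$.

\medskip
\noindent
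\emph{1.1 -- The theorem for $\mm$-primary graded families.}
Let $M$ be a finitely generated $R$-module.
For $\mm$-primary ideals $I_1,\ldots,I_s$, the length $\lambda(M/I_1^{m_1}\cdots I_s^{m_s}M)$ is a polynomial of degree at most $d$ once all the exponents are large.
Its part of degree $d$ is denoted by $G^M_{(I_1,\ldots,I_s)}$.
The coefficients of this form are non-negative, and up to factorials they are the classical mixed multiplicities.
One has
\begin{equation}\label{eq_classical_A}
G^M_{(I_1,\ldots,I_s)}(\bm)=\lim_{m\to\infty}\frac{\lambda(M/I_1^{mm_1}\cdots I_s^{mm_s}M)}{m^d}
\qquad\text{for all }\bm\in\NN^s.
\end{equation}

\begin{headthm}[{\cite[Theorem A]{CRM}}]\label{thmA}
Suppose that the nilradical of the completion $\hat R$ has dimension less than $d$.
Let $\II(1),\ldots,\II(s)$ be $\mm$-primary graded families.
Then there is a form $G\in\RR[t_1,\ldots,t_s]$ of degree $d$, with non-negative coefficients, such that for all $\bm\in\NN^s$
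$$
G(\bm)\;=\;\lim_{m\to\infty}\frac{\lambda(M/\bI_{m\bm}M)}{m^d}
\;=\;\lim_{p\to\infty}\frac{G^M_{(I(1)_p,\ldots,I(s)_p)}(\bm)}{p^d}.
$$
\end{headthm}

\medskip
\noindent
\emph{1.2 -- The theorem for arbitrary graded families.}
Now let $R$ be a domain, $I$ an $\mm$-primary ideal, and $J_1,\ldots,J_r$ non-zero ideals.
Once all the exponents are large, the length
$$
\lambda\big(I^{n_0}J_1^{n_1}\cdots J_r^{n_r}/I^{n_0+1}J_1^{n_1}\cdots J_r^{n_r}\big)
$$
is a polynomial of degree $d-1$, whose leading form $Q$ has non-negative coefficients (see \cite{TV}).
Put $G_{(I;J_1,\ldots,J_r)}:=\int_0^{t_0}Q(u,t_1,\ldots,t_r)\,du$.
This form of degree $d$ is divisible by $t_0$, and for all $(n_0,\bn)\in\NN^{r+1}$ one has
\begin{equation}\label{eq_classical_B}
G_{(I;J_1,\ldots,J_r)}(n_0,\bn)=\lim_{m\to\infty}
\frac{\lambda\big(J_1^{mn_1}\cdots J_r^{mn_r}/I^{mn_0}J_1^{mn_1}\cdots J_r^{mn_r}\big)}{m^d}.
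\end{equation}

Let $\II$ be an $\mm$-primary graded family and $\JJ(1),\ldots,\JJ(r)$ graded families of non-zero ideals.
The \emph{linear growth hypothesis} of \cite[Setup 3.7]{CRM} asks that for each $(n_0,\bn)\in\NN^{r+1}$ there be an integer $c\ge1$ such that, for all $m,p\ge1$,
\begin{equation}\label{eq_LG}
\bJ_{m\bn}\cap\mm^{cm}\subseteq I_{mn_0}\bJ_{m\bn}
\quad\text{and}\quad
\bJ(p)^{m\bn}\cap\mm^{cpm}\subseteq I_p^{mn_0}\bJ(p)^{m\bn}.
\end{equation}

\begin{headthm}[{\cite[Theorem B]{CRM}}]\label{thmB}
Suppose that $R$ is analytically irreducible and that the linear growth hypothesis holds.
Then there is a form $G\in\RR[t_0,\ldots,t_r]$ of degree $d$, with non-negative coefficients and divisible by $t_0$, such that for all $(n_0,\bn)\in\NN^{r+1}$
$$
G(n_0,\bn)\;=\;\lim_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/I_{mn_0}\bJ_{m\bn})}{m^d}
\;=\;\lim_{p\to\infty}\frac{G_{(I_p;J(1)_p,\ldots,J(r)_p)}(n_0,\bn)}{p^d}.
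$$
\end{headthm}

In both theorems the convergence in $p$ also holds coefficient by coefficient.
This is the ``Volume = Multiplicity formula'' for mixed multiplicities.

\medskip
\noindent
\emph{1.3 -- The method and its sources.}
We cut $R$ down to a curve by generic parameters $x_1,\ldots,x_{d-1}$.
Filtering by the monomials $x^\alpha$ writes a colength as a sum of colengths on the curve, one for each $\alpha$.
On the normalized curve, colength is additive on products of ideals, and normalizing changes each summand by a bounded amount.
This produces numbers $v_n(J)$ which compute lengths up to an error $O(n^{d-1})$ and which satisfy
$$
v_{kn}(J^k)\le k^d\,v_n(J).
$$
All the limits we need then become infima, as in Fekete's lemma.
A generic curve lies in the zero locus of no non-zero ideal of $R$, so it does not matter whether $J$ is $\mm$-primary.

The ingredients have a history.
Bounding multiplicities through initial ideals and their slices is due to Lech \cite{Le} and Mumford \cite[\S3]{Mum}, and Musta\c{t}\u{a} \cite{Mus} applied initial ideals to graded families in regular rings.
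Our curve is essentially the one-dimensional ring that Katz \cite{Ka} uses to compute multiplicities.
Subadditive functions of leading exponents occur in \cite{WN}.
Lemma~\ref{lem_generic} is a standard device of Hilbert--Kunz theory \cite{Mo}, and the final interpolation step is the one used in \cite{CSS,CRM}.

The closest estimates we know are the Lech-type inequalities for $\mm$-primary ideals of Blum and Liu \cite{BL}, proved with Newton--Okounkov bodies, and of Huneke, Ma, Quy and Smirnov \cite[\S2]{HMQS}, proved with the Frobenius map.
Chen and Liu \cite{CL} have recently studied asymptotic Lech bounds in arbitrary characteristic using Bertini flags.
We have not compared their method with ours in detail, and we claim no priority for the bound of this type in Remark~\ref{rem_Lech}.
The contribution here is the function $v_n$ on all non-zero ideals, and the deduction of Theorems~\ref{thmA} and~\ref{thmB} from it.

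\medskip
\noindent
\emph{1.4 -- Conventions and outline of the paper.}
We write $\lambda$ for length and $|\alpha|$ for the sum of the entries of a vector $\alpha$.
The zero polynomial counts as a form of degree $d$, and an empty product of ideals is $R$.
We leave aside the trivial case $d=0$ of Theorem~\ref{thmA}, where $R$ is a field and the lengths equal $\lambda(M)$ for $\bm\ne\mathbf 0$.

Section~\ref{sec_trunc} constructs $v_n$ and proves the basic equality of limits.
Section~\ref{sec_exist} deduces Theorems~\ref{thmA} and~\ref{thmB}.
The formulas \eqref{eq_classical_A} and \eqref{eq_classical_B} are standard and serve as background in \cite{CRM}; for completeness we verify them in Section~\ref{sec_classical}.

\section{Truncated colengths}\label{sec_trunc}

We start with a comparison of lengths, to be used both in dimension one and in dimension $d$.

\begin{lemma}\label{lem_generic}
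Let $(A,\mathfrak n)$ be a Noetherian local ring of positive dimension.
Let $M$ and $N$ be finitely generated $A$-modules with $M_\fp\cong N_\fp$ for every prime $\fp$ such that $\dim A/\fp=\dim A$.
Then there is a constant $C$ such that
$$
\big|\lambda(M/IM)-\lambda(N/IN)\big|\le C\,n^{\dim A-1}
$$
for all $n\ge1$ and all ideals $I\supseteq\mathfrak n^n$.
\end{lemma}
\begin{proof}
Let $W$ be the complement of the union of these primes.
The ring $W^{-1}A$ is Artinian and is the product of the rings $A_\fp$, so $W^{-1}M\cong W^{-1}N$.
Clearing denominators gives an exact sequence $M\to N\to T\to0$ with $W^{-1}T=0$, that is, with $\dim T<\dim A$.
Tensoring it with $A/I$ gives
$$
\lambda(N/IN)-\lambda(M/IM)\le\lambda(T/IT)\le\lambda(T/\mathfrak n^nT)=O(n^{\dim A-1}).
$$
Now exchange $M$ and $N$.
\end{proof}

The following data are fixed for the rest of the section.

\begin{setup}\label{setup_curve}
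Let $(R,\mm)$ be an analytically irreducible local ring of dimension $d\ge1$, with a system of parameters $y_0,\ldots,y_{d-1}$.
Take indeterminates $z=z_1,\ldots,z_{d-1}$ and set
$$
S:=\hat R[z]_{\mm\hat R[z]},\qquad x_i:=y_i-z_iy_0,\qquad \fa:=(x_1,\ldots,x_{d-1})S.
$$
The extension $R\subseteq S$ is flat and local, and $\mm S$ is the maximal ideal of $S$.
Hence $\dim S=d$, and extension to $S$ preserves lengths and finite intersections of ideals.
When $d=1$ we have $\fa=0$ and $\NN^{d-1}=\{0\}$.
\end{setup}

\begin{lemma}\label{lem_curve}
One can assign a number $\deg L\in\NN$ to every ideal $L\subseteq S$ with $L\cap R\neq0$ so that the following statements hold.
\begin{enumerate}
\item[\rm(a)] $\deg LL'=\deg L+\deg L'$, and $\deg L\le\deg L'$ if $L\supseteq L'$.
\item[\rm(b)] There is a constant $\delta$ such that $|\lambda(S/L)-\deg L|\le\delta$ for all such $L$ containing $\fa$.
\end{enumerate}
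\end{lemma}
\begin{proof}
The elements $y_0,x_1,\ldots,x_{d-1}$ generate $(y_0,\ldots,y_{d-1})S$, so they are a system of parameters of $S$.
Thus $D:=S/\fa$ has dimension one and $y_0$ is a parameter of $D$.
It follows that $K:=D[1/y_0]$ is a non-zero ring of dimension zero.
After inverting $y_0$, the equations $x_i=0$ read $z_i=y_i/y_0$, so $K$ is a localization of the domain $\hat R$.
Therefore $K$ is a field containing $R$.
In particular, the only non-maximal prime of $D$ is $P:=\ker(D\to K)$, and $D_P=K$.

Let $V$ be the integral closure of $D/P$ in its fraction field $K$.
By Nagata's theorem, a domain essentially of finite type over a complete Noetherian local ring has module-finite normalization \cite[7.8.3]{EGA}.
So $V$ is a finite $D$-module, with $V_P=K=D_P$.
It is a semilocal Dedekind domain, hence a principal ideal domain.

If $L\cap R\ne0$, then $LV\ne0$, and so $\deg L:=\lambda_S(V/LV)$ is finite.
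This function reverses inclusions.
It is additive because $fV/fgV\cong V/gV$ for non-zero $f,g\in V$.
This proves (a).
In (b), the ideal $L/\fa$ is not contained in $P$, so it contains a power of the maximal ideal of $D$.
Apply Lemma~\ref{lem_generic} to the modules $D$ and $V$ over the one-dimensional ring $D$.
\end{proof}

Order $\NN^{d-1}$ first by total degree and then lexicographically.
This order $\prec$ is compatible with addition.
Let $\fa_\alpha\subseteq S$ be the ideal generated by the monomials $x^\beta$ with $\beta\succ\alpha$.

\begin{definition}\label{def_v}
Let $J$ be a non-zero ideal of $R$.
Its \emph{slice} at $\alpha\in\NN^{d-1}$ is the ideal
$$
J^{[\alpha]}:=(JS+\fa_\alpha):_S x^\alpha,
$$
which contains $JS+\fa$.
For $n\ge1$, the \emph{truncated colength} of $J$ is
$$
v_n(J):=\sum_{|\alpha|<n}\deg J^{[\alpha]}.
$$
This sum has at most $n^{d-1}$ terms.
\end{definition}

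The next proposition contains everything that we will use about $v_n$.

\begin{proposition}\label{prop_v}
Let $J,H$ be non-zero ideals of $R$ and let $k,n\ge1$.
\begin{enumerate}
\item[\rm(i)] If $J\supseteq H$ and $n\le n'$, then $v_n(J)\le v_{n'}(H)$.
\item[\rm(ii)] $v_n(JH)\le v_n(J)+n^{d-1}v_1(H)$.
\item[\rm(iii)] $v_{kn}(J^k)\le k^d\,v_n(J)$.
\item[\rm(iv)] If $J\cap\mm^n\subseteq H\subseteq J$, then
$\big|\lambda(J/H)-\big(v_n(H)-v_n(J)\big)\big|\le2\delta n^{d-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) holds because taking slices preserves inclusions.
For (ii) and (iii) we first show that
\begin{equation}\label{eq_slices}
J^{[\alpha]}H^{[\beta]}\subseteq(JH)^{[\alpha+\beta]}.
\end{equation}
Let $u\in J^{[\alpha]}$ and $w\in H^{[\beta]}$.
Choose $f\in\fa_\alpha$ and $g\in\fa_\beta$ with $ux^\alpha+f\in JS$ and $wx^\beta+g\in HS$.
The product of these two elements lies in $JHS$ and is congruent to $uwx^{\alpha+\beta}$ modulo $\fa_{\alpha+\beta}$.
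This proves \eqref{eq_slices}.

(ii) Taking $\beta=0$ in \eqref{eq_slices} gives $\deg(JH)^{[\alpha]}\le\deg J^{[\alpha]}+v_1(H)$.
Sum over $|\alpha|<n$.

(iii) Every $\gamma\in\NN^{d-1}$ with $|\gamma|<kn$ can be written as $\gamma=k\alpha+\rho$ with $|\alpha|<n$ and $\rho\in\{0,\ldots,k-1\}^{d-1}$.
Since $R^{[\rho]}=S$, repeated use of \eqref{eq_slices} gives $(J^{[\alpha]})^k\subseteq(J^k)^{[\gamma]}$.
Hence $\deg(J^k)^{[\gamma]}\le k\deg J^{[\alpha]}$.
Sum over $\gamma$, noting that each $\alpha$ occurs at most $k^{d-1}$ times.

(iv) Let $0=\alpha_1\prec\cdots\prec\alpha_h$ be the vectors of total degree less than $n$.
Put $E_0:=S$ and $E_i:=JS+\fa_{\alpha_i}$ for $1\le i\le h$, so that $E_h=JS+\fa^n$.
We have $E_{i-1}=E_i+x^{\alpha_i}S$, and hence $E_{i-1}/E_i\cong S/J^{[\alpha_i]}$.
Adding the lengths and using Lemma~\ref{lem_curve}(b), we obtain
$$
\big|\lambda\big(S/(JS+\fa^n)\big)-v_n(J)\big|\le\delta n^{d-1}.
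$$
The same estimate holds for $H$.
Finally, $JS\cap\fa^n\subseteq(J\cap\mm^n)S\subseteq HS$, so
$$
\frac{JS+\fa^n}{HS+\fa^n}\;\cong\;\frac{JS}{HS+(JS\cap\fa^n)}\;=\;\frac{JS}{HS}.
$$
This module has length $\lambda(J/H)$, and (iv) follows by subtracting the two estimates.
\end{proof}

We now apply these inequalities to graded families.

\begin{lemma}\label{lem_inf}
Let $\{J_m\}_{m\in\NN}$ be a graded family of non-zero ideals and let $c\ge1$ be an integer.
Then the limit
$$
\vol_c(\{J_m\}):=\lim_{m\to\infty}\frac{v_{cm}(J_m)}{m^d}
$$
exists and equals $\inf_{p\ge1}v_{cp}(J_p)/p^d$.
\end{lemma}
\begin{proof}
Fix $p\ge1$ and write $m=(k-1)p+i$ with $0\le i<p$.
Then $m\le kp$ and $J_m\supseteq J_p^kJ_i$.
By Proposition~\ref{prop_v}(i)--(iii),
$$
v_{cm}(J_m)\le v_{kcp}(J_p^kJ_i)\le k^d\,v_{cp}(J_p)+(kcp)^{d-1}v_1(J_i).
$$
As $m\to\infty$ we have $k/m\to1/p$, while $i$ takes finitely many values.
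Thus $\limsup_m v_{cm}(J_m)/m^d\le v_{cp}(J_p)/p^d$ for every $p$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem_mixed}
Let $\JJ(1),\ldots,\JJ(r)$ be graded families of non-zero ideals, let $\bn\in\NN^r$, and let $c\ge1$ be an integer.
Then the following limits exist and agree:
$$
\lim_{p\to\infty}\lim_{m\to\infty}\frac{v_{cpm}\big(\bJ(p)^{m\bn}\big)}{p^dm^d}
\;=\;\lim_{m\to\infty}\frac{v_{cm}(\bJ_{m\bn})}{m^d}.
$$
\end{lemma}
\begin{proof}
The ideals $A_p:=\bJ(p)^{\bn}$ and $B_p:=\bJ_{p\bn}$ form graded families $A$ and $B$, and $A_p^m\subseteq B_{pm}$.
By Proposition~\ref{prop_v}(i), and by Lemma~\ref{lem_inf} for $B$ and for the powers of $A_p$,
$$
\vol_c(B)\;\le\;\lim_{m\to\infty}\frac{v_{cpm}(A_p^m)}{p^dm^d}\;\le\;\frac{v_{cp}(A_p)}{p^d}.
$$
The right side tends to $\vol_c(A)$, so it remains to show that $\vol_c(A)\le\vol_c(B)$.
Let $k\ge1$ be a common multiple of the non-zero $n_i$.
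For these indices $J(i)_{pn_i}^{k/n_i}\subseteq J(i)_{pk}$, and therefore $B_p^k\subseteq A_{pk}$.
Lemma~\ref{lem_inf} and Proposition~\ref{prop_v}(i),(iii) now give
$$
\vol_c(A)\le\frac{v_{cpk}(A_{pk})}{(pk)^d}\le\frac{v_{cpk}(B_p^k)}{(pk)^d}\le\frac{v_{cp}(B_p)}{p^d},
$$
and we let $p\to\infty$.
\end{proof}

Returning to lengths, we obtain the main result of the section (cf.\ \cite[Theorem 2.9]{CRM}).

\begin{theorem}\label{thm_main}
Let $R$ be as in Setup~\ref{setup_curve}.
Let $\II(1),\ldots,\II(s)$ and $\JJ(1),\ldots,\JJ(r)$ be graded families of non-zero ideals, where $r=0$ is allowed, and fix $\bm\in\NN^s$ and $\bn\in\NN^r$.
Suppose that there is an integer $c\ge1$ such that, for all $m,p\ge1$,
$$
\bJ_{m\bn}\cap\mm^{cm}\subseteq\bI_{m\bm}\bJ_{m\bn}
\quad\text{and}\quad
\bJ(p)^{m\bn}\cap\mm^{cpm}\subseteq\bI(p)^{m\bm}\bJ(p)^{m\bn}.
$$
Then the following limits exist in $\RR$ and agree:
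$$
\lim_{p\to\infty}\lim_{m\to\infty}
\frac{\lambda\big(\bJ(p)^{m\bn}/\bI(p)^{m\bm}\bJ(p)^{m\bn}\big)}{p^dm^d}
\;=\;\lim_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/\bI_{m\bm}\bJ_{m\bn})}{m^d}.
$$
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_v}(iv),
\begin{align*}
\lambda\big(\bJ(p)^{m\bn}/\bI(p)^{m\bm}\bJ(p)^{m\bn}\big)
&=v_{cpm}\big(\bI(p)^{m\bm}\bJ(p)^{m\bn}\big)-v_{cpm}\big(\bJ(p)^{m\bn}\big)+O\big((pm)^{d-1}\big),\\
\lambda(\bJ_{m\bn}/\bI_{m\bm}\bJ_{m\bn})
&=v_{cm}(\bI_{m\bm}\bJ_{m\bn})-v_{cm}(\bJ_{m\bn})+O(m^{d-1}).
\end{align*}
Apply Lemma~\ref{lem_mixed} to all $s+r$ families with the vector $(\bm,\bn)$, then to $\JJ(1),\ldots,\JJ(r)$ with the vector $\bn$, and subtract.
\end{proof}

\begin{remark}\label{rem_Lech}
Let $\mm^n\subseteq I\subseteq\mm$.
Since $v_n(R)=0$, Proposition~\ref{prop_v}(iv) and Lemma~\ref{lem_inf} also give a Lech-type bound for the Hilbert--Samuel multiplicity:
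$$
\frac{e(I)}{d!}=\vol_n(\{I^m\})\le v_n(I)\le\lambda(R/I)+2\delta n^{d-1}.
$$
\end{remark}

\section{Existence of the mixed multiplicities}\label{sec_exist}

To obtain polynomials from Theorem~\ref{thm_main}, we need one observation.

\begin{remark}\label{rem_interp}
By Lagrange interpolation, the coefficients of a form of degree $d$ in $q$ variables are fixed linear combinations of its values on $\{0,\ldots,d\}^q$.
Hence a sequence of such forms that converges at every point of $\NN^q$ converges coefficientwise to a form of degree $d$.
Non-negativity of the coefficients and divisibility by a given variable pass to the limit.
\end{remark}

\subsection{Families of $\mm$-primary ideals}
Here Lemma~\ref{lem_generic} reduces the problem to complete domains.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Completion does not change the lengths involved, so assume that $R$ is complete.
Let $\fp_1,\ldots,\fp_u$ be the primes with $\dim R/\fp_i=d$.
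The nilradical vanishes at each $\fp_i$, because it has dimension less than $d$.
So $R_{\fp_i}$ is a field; let $\mu_i$ be the dimension of $M_{\fp_i}$ over it.
Lemma~\ref{lem_generic}, applied to $M$ and $\bigoplus_i(R/\fp_i)^{\mu_i}$, gives a constant $C$ such that
\begin{equation}\label{eq_reduce}
\Big|\lambda(M/IM)-\sum_{i=1}^u\mu_i\,\lambda\big(R/(I+\fp_i)\big)\Big|\le Cn^{d-1}
\qquad\text{whenever }\mm^n\subseteq I.
\end{equation}

Fix $\bm\in\NN^s$ and choose $c\ge1$ with $\mm^c\subseteq I(1)_1^{m_1}\cdots I(s)_1^{m_s}$.
Then $\mm^{cm}\subseteq\bI_{m\bm}$ and $\mm^{cpm}\subseteq\bI(p)^{m\bm}$ for all $m,p\ge1$.
So Theorem~\ref{thm_main}, with $r=0$, applies to the images of the families in each complete domain $R/\fp_i$.
Multiply the resulting equalities by $\mu_i$ and add them.
For fixed $p$, the errors in \eqref{eq_reduce} are $O(m^{d-1})$, and so
$$
\lim_{m\to\infty}\frac{\lambda(M/\bI_{m\bm}M)}{m^d}
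=\lim_{p\to\infty}\lim_{m\to\infty}\frac{\lambda\big(M/\bI(p)^{m\bm}M\big)}{p^dm^d}
=\lim_{p\to\infty}\frac{G^M_{(I(1)_p,\ldots,I(s)_p)}(\bm)}{p^d},
$$
where the last step is \eqref{eq_classical_A}.
By Remark~\ref{rem_interp}, the forms $p^{-d}G^M_{(I(1)_p,\ldots,I(s)_p)}$ converge coefficientwise to a form $G$ with the required properties.
\end{proof}

\subsection{Families of arbitrary ideals}
In this case no reduction is needed.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $(n_0,\bn)\in\NN^{r+1}$.
Condition \eqref{eq_LG} is the hypothesis of Theorem~\ref{thm_main} for $s=1$ and $\bm=(n_0)$.
That theorem and \eqref{eq_classical_B} give
$$
\lim_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/I_{mn_0}\bJ_{m\bn})}{m^d}
=\lim_{p\to\infty}\frac{G_{(I_p;J(1)_p,\ldots,J(r)_p)}(n_0,\bn)}{p^d}.
$$
The forms $p^{-d}G_{(I_p;J(1)_p,\ldots,J(r)_p)}$ have non-negative coefficients and are divisible by $t_0$.
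By Remark~\ref{rem_interp}, they converge coefficientwise to a form $G$ with the same two properties.
\end{proof}

\section{The limit formulas for ordinary ideals}\label{sec_classical}

We close by verifying the classical formulas \eqref{eq_classical_A} and \eqref{eq_classical_B}.
Some care is needed only because exponents may be zero.
In each case, choose $a\ge1$ such that the relevant length function agrees with its polynomial when all exponents are at least $a$.

\begin{proof}[Proof of \eqref{eq_classical_A}]
Put $L:=(I_1\cdots I_s)^a$ and $I:=I_1^{m_1}\cdots I_s^{m_s}$.
Then
$$
\lambda(M/LM)+\lambda(LM/I^mLM)=\lambda(M/I^mLM)=G^M_{(I_1,\ldots,I_s)}(\bm)\,m^d+O(m^{d-1}).
$$
Since $LM$ and $M$ agree at all non-maximal primes, Lemma~\ref{lem_generic} gives $\lambda(LM/I^mLM)=\lambda(M/I^mM)+O(m^{d-1})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq_classical_B}]
Both sides vanish if $n_0=0$, so let $n_0\ge1$.
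Put $L:=(IJ_1\cdots J_r)^a$ and $J:=J_1^{n_1}\cdots J_r^{n_r}$, and write $h_m(N):=\lambda(N/I^{mn_0}N)$.
Summing the Hilbert polynomial over the exponents $a,\ldots,a+mn_0-1$ of $I$ gives
$$
h_m(LJ^m)=G_{(I;J_1,\ldots,J_r)}(n_0,\bn)\,m^d+O(m^{d-1}).
$$
Take $0\ne f\in L$.
From $J^m\cong fJ^m\subseteq LJ^m\subseteq J^m$ and the right exactness of the tensor product, we get
$$
|h_m(J^m)-h_m(LJ^m)|\le h_m(T_m),
\quad\text{where}\quad
T_m:=(LJ^m/fJ^m)\oplus(J^m/LJ^m).
$$
Now $T:=\bigoplus_mT_m$ is a finitely generated graded module over $B:=R[Jt]/fR[Jt]$, and $\dim B\le d$.
Let $w$ be a variable of bidegree $(1,0)$.
Then $\gr_I(T)[w]$ is finitely generated over the standard bigraded $R/I$-algebra $\gr_I(B)[w]$, which has dimension at most $d+1$.
Its component of bidegree $(j,m)$ has length $\lambda(T_m/I^{j+1}T_m)$.
In large bidegrees, such a bigraded Hilbert function is a polynomial whose degree is at most the dimension of the algebra minus two (see \cite{TV}).
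Hence $h_m(T_m)=O(m^{d-1})$, and \eqref{eq_classical_B} follows.
\end{proof}

\end{document}
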